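# Tidal deformation of a charged, rapidly rotating black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** I construct the metric and vector potential of a Kerr–Newman black hole in a weak, stationary tidal field. The solution is exact in the spin and the charge. It covers gravitational and electromagnetic tides of both parities and every multipole order, and it assumes no axial symmetry. It is obtained in closed form by differentiating polynomial solutions of the scalar wave equation. Its gauge is regular on the event horizon and leaves the null generators at their unperturbed coordinate positions. From the solution I derive the intrinsic geometry of the deformed horizon, the electromagnetic field on the horizon, and the tidal torque. For a neutral black hole in a quadrupolar tide, the horizon geometry reduces at first order in the spin to the one found by Poisson.

## I. Introduction and summary

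### This work and its context

Near a black hole, the influence of distant matter can be encoded in a set of tidal multipole moments. Poisson [1] obtained the resulting metric for a neutral black hole in a quadrupolar tide, to first order in the dimensionless spin $\chi$. He showed that rotation displaces the bulge of the horizon by an angle $\frac23\chi$, and that it converts a magnetic-type quadrupole tide into an octupolar deformation.

For a neutral black hole, the Teukolsky equation removes the restriction to slow rotation. The metric was reconstructed by Yunes and González [2], by Le Tiec, Casals, and Franzin [3], who allowed any multipole order, and by Cocco *et al.* [4]. The horizon geometry was studied by Hartle [5] and by O'Sullivan and Hughes [6].

The general stationary black hole of Einstein–Maxwell theory is harder, because its gravitational and electromagnetic perturbations are coupled. Explicit tidal metrics are known when the hole does not rotate [7], and when the tide is symmetric about the rotation axis [8,9]. The second restriction excludes the field of a companion in the equatorial plane, and it excludes every tide that exerts a torque.

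Hintz [10] recently separated the equations for the radiative curvature scalars of the Kerr–Newman spacetime. Chakraborty, Katagiri, Pani, and Shi [11] solved them at zero frequency, showed that the Love numbers vanish, and obtained the dissipative response. These results concern curvature scalars, and the metric requires a further step. Torres del Castillo [12] expressed it in terms of potentials that obey a coupled system of their own. A recent direct reconstruction [13] divides by the frequency, and so excludes stationary modes. To my knowledge, the metric of a Kerr–Newman black hole in a generic stationary tide has not been given. I provide it here.

The method rests on a known link between Kähler geometry and the Einstein–Maxwell equations, due to Flaherty [14] and LeBrun [15]. Tod [16] and Araneda [17] showed that a large class of solutions, which includes Kerr–Newman, is governed by the $SU(\infty)$ Toda equation. Goodenbour and Mason [18] have used the associated minitwistor space to represent stationary perturbations of Kerr by contour integrals. I linearize the complex form of the Tod–Araneda class about Kerr–Newman, solve the linearized equations with scalar waves, and transform the result to a gauge that is regular on the horizon. Its real part is the tidal perturbation.

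### Geometry of a charged, rotating, tidally deformed black hole

I use Gaussian units with $G=c=1$, and ingoing coordinates $(v,r,\theta,\phi)$. The black hole has mass $M$, angular momentum $J=Ma=\chi M^2$, and charge $Q$, with $a^2+Q^2\le M^2$ and $|Q|<M$. I write

$$
\begin{gathered}
\mu:=\sqrt{M^2-Q^2},\qquad \sigma:=\sqrt{\mu^2-a^2},\qquad r_+:=M+\sigma,\qquad \Delta:=(r-M)^2-\sigma^2,\\
z:=r-ia\cos\theta,\qquad \Sigma:=z\bar z,\qquad s:=ia\sin\theta,\qquad \lambda:=\ell(\ell+1).
\end{gathered}\tag{1.1}
$$

The building blocks are

$$
P_{\ell\mathsf m}:=R_{\ell\mathsf m}(r)\,Y_{\ell\mathsf m}(\theta,\phi),\qquad
T_{\ell\mathsf m}:=\lambda^{-1}\bigl(\Delta\partial_r-s\,\eth\bigr)P_{\ell\mathsf m}.\tag{1.2}
$$

Here $Y_{\ell\mathsf m}\propto e^{i\mathsf m\phi}$ are orthonormal spherical harmonics, $\eth$ is the spin-raising operator, and $R_{\ell\mathsf m}$ is the polynomial of Eq. (2.2). Given finitely many complex constants $\alpha_{\ell\mathsf m}$ ($\ell\ge2$) and $\beta_{\ell\mathsf m}$ ($\ell\ge1$), I set $P_\alpha:=\sum\alpha_{\ell\mathsf m}P_{\ell\mathsf m}$, and similarly for $T_\alpha$, $P_\beta$, and $T_\beta$. These combine into the potential

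$$
\Psi:=(Mz-Q^2)P_\alpha-2M\,T_\alpha+Q\,T_\beta .\tag{1.3}
$$

The main result is that the metric of the deformed black hole is $g^{\rm KN}+\mathrm{Re}\,p$, with

$$
p=-4z\Bigl\{\partial_r^2\Psi\;\nu^2+2\Bigl[\partial_r\bar\eth\Psi-\frac{\bar\eth\Psi-s\,\partial_r\Psi}{\bar z}\Bigr]\nu\varpi+\bar\eth^2\Psi\;\varpi^2\Bigr\},\tag{1.4}
$$

where

$$
\nu:=dr-\frac{\Delta}{2\Sigma}(dv-a\sin^2\!\theta\,d\phi),\qquad
\varpi:=\frac12 d\theta+\frac{i\sin\theta}{2\Sigma}\bigl[(r^2+a^2)d\phi-a\,dv\bigr].\tag{1.5}
$$

The accompanying vector potential is given by Eqs. (5.7) and (5.12). The pair solves the linearized Einstein–Maxwell equations and is smooth for all $r>0$. The constants are fixed by the gravitational tidal moments $\mathcal G_{\ell\mathsf m}$ and the electromagnetic moments $\mathcal J_{\ell\mathsf m}$, defined in Sec. VI:

$$
\alpha_{\ell\mathsf m}=\frac{2\,(M\mathcal G_{\ell\mathsf m}-Q\mathcal J_{\ell\mathsf m})}{\ell(\ell-1)\mu^2},\qquad
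\beta_{\ell\mathsf m}=\frac{2\,(M\mathcal J_{\ell\mathsf m}-Q\mathcal G_{\ell\mathsf m})}{\ell\,\mu^2}.\tag{1.6}
$$

When $Q=0$, Eq. (1.4) is a compact version of the radiation-gauge metrics of Refs. [2–4]. The new territory is $aQ\neq0$ with $\mathsf m\ne0$.

The horizon stays at $r=r_+$, and Sec. VIII gives its metric and Ricci scalar $\mathcal R$ exactly. For a quadrupolar gravitational tide with moments $\mathcal E_{ab}$ and $\mathcal B_{ab}$, and to first order in the spin, the result is

$$
r_+^2\mathcal R=2-8M\mu\,\mathcal E_{ab}\Omega^a_\dagger\Omega^b_\dagger+\frac{40}{3}M\mu\,\chi_{\langle a}\mathcal B_{bc\rangle}\Omega^a\Omega^b\Omega^c .\tag{1.7}
$$

Here $\Omega^a$ is the unit radial vector in the light-cone coordinates of Ref. [1], and $\Omega^a_\dagger$ is the same vector with its azimuth advanced by

$$
\delta\phi=\Bigl[\frac16+\frac{M^2}{\mu(M+\mu)}\Bigr]\chi .\tag{1.8}
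$$

Charge therefore lowers the bulge and increases its displacement. At $Q=0$ the three coefficients become Poisson's $-8M^2$, $\frac{40}3M^2$, and $\frac23\chi$. Section IX gives the torque for any spin, charge, and multipole order.

The calculation is linear in the tidal field and neglects time derivatives of the moments. The moments are free parameters; I do not extend the post-Newtonian matching of Ref. [1] that determines them. I construct a solution for every choice of moments, but I do not prove that it is unique.

## II. Scalar potentials

On a quantity of spin weight $j$, the operators $\eth$ and $\bar\eth$ act as $\partial_\theta\pm(i/\sin\theta)\partial_\phi\mp j\cot\theta$. We have $\bar\eth\eth Y_{\ell\mathsf m}=-\lambda Y_{\ell\mathsf m}$, $\eth z=\bar\eth z=s$, and $\bar\eth^2z=0$.

The function $R(r)Y_{\ell\mathsf m}$ solves the scalar wave equation of the Kerr–Newman spacetime when

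$$
(\Delta R')'+2i\mathsf m a\,R'-\lambda R=0 .\tag{2.1}
$$

An expansion $R=\sum c_j(r-r_+)^j$ gives $(\ell-j)(\ell+j+1)c_j=2(j+1)[(j+1)\sigma+i\mathsf ma]c_{j+1}$. The series terminates, and with $c_\ell=1$ we obtain

$$
R_{\ell\mathsf m}=\sum_{j=0}^{\ell}\frac{\ell!\,(\ell+j)!}{j!\,(\ell-j)!\,(2\ell)!}\,(r-r_+)^j\prod_{n=j+1}^{\ell}2(n\sigma+i\mathsf ma).\tag{2.2}
$$

For example, $R_{2\mathsf m}=(r-M)^2+i\mathsf ma(r-M)-\frac13(\sigma^2+\mathsf m^2a^2)$. The horizon value is

$$
R_{\ell\mathsf m}(r_+)=\frac{1}{(2\ell-1)!!}\prod_{n=1}^{\ell}(n\sigma+i\mathsf ma).\tag{2.3}
$$

We introduce the commuting operators $\partial_*:=\Delta\partial_r+a\partial_\phi$ and $\partial_\circ:=\sin\theta\,\partial_\theta$. For a single mode, the radial equation, the angular equation, and the definition of $T$ become

$$
\partial_*^2P=(\lambda\Delta-\mathsf m^2a^2)P,\qquad
\partial_\circ^2P=(\mathsf m^2-\lambda\sin^2\!\theta)P,\qquad
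\lambda T=(\partial_*-ia\partial_\circ)P .\tag{2.4}
$$

## III. Background spacetime

The Kerr–Newman solution is

$$
g^{\rm KN}=2(dv-a\sin^2\!\theta\,d\phi)\,\nu+4\Sigma\,\varpi\bar\varpi,\qquad
A^{\rm KN}=-\frac{Qr}{\Sigma}(dv-a\sin^2\!\theta\,d\phi).\tag{3.1}
$$

We use the null frame $(\partial_r,k,m,\bar m)$, with

$$
k:=\Delta\partial_r+2(r^2+a^2)\partial_v+2a\partial_\phi,\qquad
m:=\partial_\theta+\frac{i}{\sin\theta}\partial_\phi+s\,\partial_v .\tag{3.2}
$$

Its nonzero inner products are $g(k,\partial_r)=g(m,\bar m)=2\Sigma$. The forms $\nu$ and $\varpi$ are the members of the dual basis that correspond to $\partial_r$ and $\bar m$. We shall need $g(\partial_v,\partial_r)=1$, $g(\partial_v,\bar m)=s$, and

$$
[\partial_r,m]=[\bar m,k]=0,\qquad
[\partial_r,k]=\Delta'\partial_r+4r\partial_v,\qquad
[\bar m,m]=-\cot\theta\,(m-\bar m)+4ia\cos\theta\,\partial_v .\tag{3.3}
$$

The field tensor splits into parts $F^\pm$ of opposite duality. They are complex conjugates of each other, and the nonzero components of $F^+$ are

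$$
F^+(k,\partial_r)=F^+(m,\bar m)=-Q\Sigma/z^2 .\tag{3.4}
$$

We next pass to the complex coordinates $(t,z,x,y)$ of Ref. [17], with

$$
t:=v-\int\frac{r^2+a^2}{\Delta}dr,\qquad
x:=\ln\tan\frac\theta2-ia\int\frac{dr}{\Delta},\qquad
y:=\phi-a\int\frac{dr}{\Delta}.\tag{3.5}
$$

Let $D:=\Delta+s^2=z\bar z-M(z+\bar z)+Q^2$. On stationary functions the new coordinate derivatives are

$$
D\,\partial_z=\partial_*+ia\partial_\circ=\Delta\partial_r+s\bar\eth,\qquad
D\,\partial_x=\Delta\partial_\circ-ia\sin^2\!\theta\,\partial_*,\qquad \partial_y=\partial_\phi .\tag{3.6}
$$

Subscripts $z,x,y$ will denote these derivatives. We also write $\nabla^2:=\partial_x^2+\partial_y^2$ and $\star dH:=H_x\,dy-H_y\,dx$.

Define

$$
\rho:=\int\frac{r^2+a^2}{\Delta}dr-ia\cos\theta,\qquad e^u:=\Delta\sin^2\!\theta .\tag{3.7}
$$

Then $\rho_z=\Sigma/D$, $\;i\rho_x=a(2Mr-Q^2)\sin^2\!\theta/D$, and $dz^2+e^udx^2=D(dr^2/\Delta+d\theta^2)$. The Boyer–Lindquist form of the metric is therefore

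$$
g=-W^{-1}\Theta^2+W\bigl[dz^2+e^u(dx^2+dy^2)\bigr],\qquad W:=\rho_z,\qquad \Theta:=dt+i\star d\rho .\tag{3.8}
$$

Equation (3.6) gives $u_z=2(\bar z-M)/D$, from which

$$
zu_z-2=\frac{2(M\bar z-Q^2)}{D},\qquad (Mz-Q^2)u_z-2M=\frac{2\mu^2W}{z}.\tag{3.9}
$$

In these coordinates the potentials of Eq. (1.2) satisfy

$$
\nabla^2P+(e^uP_z)_z=0,\qquad T_z=P,\qquad \nabla^2T+e^uT_{zz}=0 .\tag{3.10}
$$

The first equation is the scalar wave equation in the metric (3.8). The second follows from Eq. (2.4), because $\lambda DT_z=(\partial_*^2+a^2\partial_\circ^2)P=\lambda DP$. For the third we apply $\partial_x$ twice, using Eq. (2.4) each time:

$$
\lambda T_x=(\partial_*\partial_\circ-i\mathsf m^2a)P,\qquad
\lambda DT_{xx}=\mathsf m^2D(\partial_*-ia\partial_\circ)P-\lambda\Delta\sin^2\!\theta\,(\partial_*+ia\partial_\circ)P .
$$

Hence $T_{xx}=\mathsf m^2T-e^uP_z$, as required. Equations (3.10) do not involve $\ell$ or $\mathsf m$, so they hold for sums of modes.

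## IV. Complex solutions of the field equations

The family described in this section is the one of Refs. [16,17], continued to complex metrics and written in terms of a generating function. We verify the field equations in order to fix all signs and factors. We take $Q\ne0$ for now.

Let $G(z,x,y)$ be a holomorphic function, and let $g$ be the metric (3.8) with

$$
\rho=G-zG_z,\qquad W=-zG_{zz},\qquad We^u=z\nabla^2G .\tag{4.1}
$$

These definitions imply

$$
d\Theta=-i\,\mathsf B[W],\qquad
\mathsf B[W]:=W_x\,dy\wedge dz+W_y\,dz\wedge dx+z^2\bigl(We^u/z^2\bigr)_z\,dx\wedge dy .\tag{4.2}
$$

Introduce the coordinates $w^i=(t+\rho,\,x-iy)$ and $\tilde w^i=(t-\rho,\,x+iy)$, and split $d=\partial+\tilde\partial$ accordingly. The forms $dw^i$ span the same plane as $\Theta+Wdz$ and $dx-i\,dy$. For any $t$-independent function $H$ we have

$$
(\tilde\partial-\partial)H=-(H_z/W)\,\Theta+i\star dH .\tag{4.3}
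$$

With $K:=2G_z$, Eqs. (4.1)–(4.3) give

$$
\partial\tilde\partial K=\tfrac12d(\tilde\partial-\partial)K=z^{-2}\bigl(\Theta\wedge dz+iWe^u\,dx\wedge dy\bigr).\tag{4.4}
$$

This is the fundamental two-form of $\hat g:=g/z^2$. So $\hat g=2K_{i\tilde\jmath}\,dw^id\tilde w^j$ is a Kähler metric, where indices on scalars denote derivatives with respect to $w^i$ and $\tilde w^j$. We record that

$$
\tau:=1/z=-K_1=K_{\tilde1},\qquad U:=\ln\det K_{i\tilde\jmath}=u-4\ln z+\text{const}.\tag{4.5}
$$

The Kerr–Newman solution belongs to this family. Its $F^+$ equals $-Q/2$ times the right side of Eq. (4.4). The condition $dF^+=0$ then reads $\nabla^2\rho=-z^2(We^u/z^2)_z$, which is the integrability condition for the existence of $G$. We shall not need $G$ itself.

Equation (4.5) shows that the $\hat g$-gradient of $\tau$ has constant components, so its Hessian has only mixed components. The same is true of the Ricci tensor of $\hat g$, which is $-U_{i\tilde\jmath}$. The conformal transformation law then shows that the Ricci tensor of $g$ is also mixed:

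$$
R_{i\tilde\jmath}=-U_{i\tilde\jmath}+2z\,\tau_{i\tilde\jmath}+c\,K_{i\tilde\jmath},\qquad
c:=z\hat\Box\tau-3z^2\hat g^{-1}(d\tau,d\tau)=\frac{1-zu_z}{W}.\tag{4.6}
$$

Here $\hat\Box H=(z^4/We^u)\bigl[(e^uH_z/z^2)_z+\nabla^2H/z^2\bigr]$. Taking the trace, and separately setting $i=1$ with $H_1=H_z/(2W)$, we find

$$
R=-\frac{\nabla^2u+(e^u)_{zz}}{We^u},\qquad
z^2R_{1\tilde\jmath}=-\frac{\partial}{\partial\tilde w^j}\,\frac{z(zu_z-2)}{2W}.\tag{4.7}
$$

Suppose that $u$ satisfies the Toda equation

$$
\nabla^2u+(e^u)_{zz}=0,\tag{4.8}
$$

so that $R=0$, and define

$$
F^+:=-\tfrac12Q\,\partial\tilde\partial K,\qquad F^-:=\frac{z^2}{2Q}R_{i\tilde\jmath}\,dw^i\wedge d\tilde w^j .\tag{4.9}
$$

A tracefree mixed two-form has the duality opposite to that of the Kähler form. The Einstein equation $R_{\alpha\beta}=4F^+_{\alpha\gamma}F^-_\beta{}^{\gamma}$ then holds by construction.

The contracted Bianchi identity gives $F^+_{\beta\gamma}\nabla_\alpha F^{-\alpha\gamma}+F^-_{\beta\gamma}\nabla_\alpha F^{+\alpha\gamma}=0$. The form $F^+$ is closed, hence divergence-free, and it is invertible. It follows that $F^-$ is divergence-free, hence closed. Thus $g$ and $F^++F^-$ solve the Einstein–Maxwell equations. If Eq. (4.8) holds only to first order in a parameter, the same argument gives the field equations to first order.

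By Eq. (4.7), the contraction of $F^-$ with $\partial_t$ is $-dN$, where

$$
QN:=\frac{z(zu_z-2)}{4W}-\frac M2 .\tag{4.10}
$$

The constant is chosen so that $N=-Q/(2\bar z)$ in the background, by Eq. (3.9). A two-form of definite duality is determined by this contraction. With Eq. (4.2) we obtain

$$
\begin{aligned}
F^-&=dN\wedge\Theta+iW\bigl(N_x\,dy\wedge dz+N_y\,dz\wedge dx+e^uN_z\,dx\wedge dy\bigr)\\
&=d(N\Theta)+i\,\mathsf B[NW].
\end{aligned}\tag{4.11}
$$

## V. Perturbed spacetime

We now perturb the Kerr–Newman generating function by $\delta G=\Psi$, with $\Psi$ given by Eq. (1.3). Variations are taken at fixed $(t,z,x,y)$ until further notice. Equation (4.1) gives

$$
\delta\rho=\Psi-z\Psi_z,\qquad W\delta u=z\bigl(\Psi_{zz}+e^{-u}\nabla^2\Psi\bigr).\tag{5.1}
$$

By Eq. (3.10), the terms $T_\alpha$ and $T_\beta$ do not contribute to $\delta u$. The remaining term contributes $z[2M-(Mz-Q^2)u_z]\,\partial_zP_\alpha$ to $W\delta u$. Equation (3.9) reduces this to

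$$
\delta u=-2\mu^2\,\partial_zP_\alpha .\tag{5.2}
$$

The linearized Toda equation, $\nabla^2\delta u+(e^u\delta u)_{zz}=0$, is now the $z$-derivative of the wave equation for $P_\alpha$. **The potential $\Psi$ therefore generates a solution of the linearized Einstein–Maxwell equations.** It remains to write this solution in a regular form.

We begin with a potential for $\delta F^-$. Equation (3.10) implies that $H:=zP_\alpha-2T_\alpha$ satisfies

$$
H_{zz}=z\,\partial_z^2P_\alpha,\qquad \nabla^2H=-e^u\bigl[z\,\partial_z^2P_\alpha+(zu_z-2)\,\partial_zP_\alpha\bigr].
$$

Varying Eq. (4.10) and using Eq. (5.2), we find

$$
\delta(NW)=-z\Phi_{zz},\qquad \delta(NWe^u)=z\nabla^2\Phi,\tag{5.3}
$$

with

$$
2\Phi:=\frac{\mu^2H-M\Psi}{Q}=-Q\bigl[(z-M)P_\alpha-2T_\alpha\bigr]-MT_\beta .\tag{5.4}
$$

Equation (5.3) has the same form as Eq. (4.1). The calculation behind Eq. (4.2) therefore gives $i\,\delta\mathsf B[NW]=-d(i\star d\varrho)$, where $\varrho:=\Phi-z\Phi_z$. From Eq. (4.11),

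$$
\delta F^-=d\bigl[\delta N\,\Theta+iN\star d\,\delta\rho-i\star d\varrho\bigr],\qquad
W\delta N=\varrho_z-N\,\delta\rho_z .\tag{5.5}
$$

We next hold $w^i$ and $\tilde w^i$ fixed instead. This adds a Lie derivative along $\delta z\,\partial_z$, with $\delta z=-\delta\rho/W$. The bracket in Eq. (5.5) acquires the term $\delta z\,(N_z\Theta-iW\star dN)$, and by Eq. (4.3) it becomes $(\tilde\partial-\partial)(N\delta\rho-\varrho)$. Hence

$$
\delta F^-=d\,\tilde\partial\Gamma,\qquad \Gamma:=2(N\delta\rho-\varrho).\tag{5.6}
$$

Both $\delta\rho$ and $\varrho$ contain $\partial_zP_\alpha$, which has a pole on the ergosurface $D=0$. Its coefficient in $\Gamma$, however, is $Qz[(Mz-Q^2)/\bar z-(z-M)]=-QzD/\bar z$, and the pole cancels. With Eq. (3.6) we arrive at

$$
\begin{aligned}
\Gamma={}&Q\bigl[(2z-M)P_\alpha-2T_\alpha\bigr]+\Bigl(M-\frac{Q^2}{\bar z}\Bigr)(T_\beta-zP_\beta)\\
&-\frac Q{\bar z}\Bigl[(2Mz-Q^2)P_\alpha-2MT_\alpha+z(\Delta\partial_r+s\bar\eth)P_\alpha\Bigr].
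\end{aligned}\tag{5.7}
$$

In the same gauge, $\delta K=2\Psi_z+2G_{zz}\delta z=2f$, where $f:=\Psi/z$. Therefore

$$
\delta g=\frac{2\delta z}{z}\,g+4z^2f_{i\tilde\jmath}\,dw^id\tilde w^j,\qquad
\delta F^+=-Q\,\partial\tilde\partial f,\qquad \delta\tau=2f_{\tilde1}.\tag{5.8}
$$

We make one more gauge transformation, subtracting the Lie derivative along $\zeta:=2\hat g^{i\tilde\jmath}f_{\tilde\jmath}\,\partial/\partial w^i$. Because $\hat g$ is Kähler, the mixed components of $\mathcal L_\zeta\hat g$ are $2f_{i\tilde\jmath}$ and its $ij$ components vanish. Equation (4.5) gives $\zeta(\tau)=2f_{\tilde1}=\delta\tau$. The transformation thus removes $\delta F^+$ and every term of $\delta g$. What remains is the $\tilde\imath\tilde\jmath$ part of $-\mathcal L_\zeta g$, which we call $p$.

In the background, $w^i=(v-ia\cos\theta,\ \ln\tan\frac\theta2-i\phi)$. The vectors $\partial/\partial\tilde w^i$ therefore span the plane of $\partial_r$ and $\bar m$, while the $\partial/\partial w^i$ span the plane of $k$ and $m$. It follows that

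$$
\zeta=\frac z{\bar z}\bigl[(\partial_rf)\,k+(\bar\eth f)\,m\bigr].\tag{5.9}
$$

For $X$ and $X'$ chosen among $\partial_r$ and $\bar m$, we have $p(X,X')=-g([X,\zeta],X')-g(X,[X',\zeta])$. The commutators (3.3) give

$$
\begin{gathered}
p(\partial_r,\partial_r)=-4\,\partial_r(z^2\partial_rf),\qquad p(\bar m,\bar m)=-4\,\bar\eth(z^2\bar\eth f),\\
p(\partial_r,\bar m)=-4z^2\partial_r\bar\eth f-\frac{8z}{\bar z}\bigl(ia\cos\theta\,\bar\eth f+rs\,\partial_rf\bigr).
\end{gathered}\tag{5.10}
$$

Substituting $f=\Psi/z$, we obtain

$$
\begin{gathered}
p(\partial_r,\partial_r)=-4z\,\partial_r^2\Psi,\qquad p(\bar m,\bar m)=-4z\,\bar\eth^2\Psi,\\
p(\partial_r,\bar m)=-4z\Bigl[\partial_r\bar\eth\Psi-\frac{\bar\eth\Psi-s\,\partial_r\Psi}{\bar z}\Bigr],
\end{gathered}\tag{5.11}
$$

which is Eq. (1.4). The vector potential in this gauge is $\tilde\partial\Gamma-F^-(\zeta,\cdot)$. With the conjugate of Eq. (3.4), it is

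$$
\delta A=\Bigl[\partial_r\Gamma+\frac{Qz^2}{\bar z^2}\,\partial_r\frac{\Psi}{z}\Bigr]\nu+\Bigl[\bar\eth\Gamma-\frac{Qz^2}{\bar z^2}\,\bar\eth\frac{\Psi}{z}\Bigr]\varpi .\tag{5.12}
$$

The derivation required $Q\,\Delta\,D\sin\theta\neq0$. But the only $r$-dependent denominators in Eqs. (1.4) and (5.12) are powers of $z$ and $\bar z$, and every term is a contraction of smooth spin-weighted quantities with zero total weight. The fields are therefore smooth for $r>0$, including the axis and the future horizon, and they are smooth in $Q$. By continuity they solve the linearized equations everywhere, and also when $Q=0$. These equations have real coefficients, so $(\mathrm{Re}\,p,\mathrm{Re}\,\delta A)$ is a real solution.

## VI. Tidal moments

At large $r$ a single mode has $P\simeq r^\ell Y$ and $T\simeq r^{\ell+1}Y/(\ell+1)$. Hence

$$
\Psi\simeq\frac{2\mathcal G}{\lambda}\,r^{\ell+1}Y,\qquad \Gamma\simeq-\frac{2\mathcal J}{\ell+1}\,r^{\ell+1}Y,\tag{6.1}
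$$

where

$$
\mathcal G:=\tfrac12\ell\bigl[(\ell-1)M\alpha+Q\beta\bigr],\qquad
\mathcal J:=\tfrac12\ell\bigl[(\ell-1)Q\alpha+M\beta\bigr].\tag{6.2}
$$

Let $X_A:=-\epsilon_A{}^BD_BY$ be the odd-parity vector harmonic. In this limit $\bar\eth Y\,\varpi_A\simeq\frac12(D_AY+iX_A)$, and we find

$$
\begin{aligned}
p_{vv}&\simeq-2\mathcal G\,r^\ell Y, & p^{\rm odd}_{vA}&\simeq\frac{2i\mathcal G}{\ell+1}\,r^{\ell+1}X_A,\\
\delta A_v&\simeq\mathcal J\,r^\ell Y, & \delta A^{\rm odd}_A&\simeq-\frac{i\mathcal J}{\ell+1}\,r^{\ell+1}X_A .
\end{aligned}\tag{6.3}
$$

These components are invariant under stationary gauge transformations of flat spacetime, and they define the tidal moments. The real and imaginary parts of $\sum\mathcal G_{\ell\mathsf m}Y_{\ell\mathsf m}$ describe the electric-type and magnetic-type gravitational tides. Comparison with the asymptotic metric of Ref. [1] gives

$$
\sum_{\mathsf m}\mathcal G_{2\mathsf m}Y_{2\mathsf m}=\tfrac12(\mathcal E_{ab}-i\mathcal B_{ab})\Omega^a\Omega^b .\tag{6.4}
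$$

The applied electromagnetic field is $\mathbf E-i\mathbf B=\boldsymbol\nabla\sum\mathcal J_{\ell\mathsf m}r^\ell Y_{\ell\mathsf m}$. Each mode is labeled by its fastest-growing term. Assigning some of its subleading terms to lower multipoles would relabel the same solutions.

For $\ell\ge2$, Eq. (6.2) inverts to Eq. (1.6), so that every set of moments is realized. The count of two complex amplitudes per mode agrees with the two regular branches of Ref. [11]. The mixing of $\mathcal G$ and $\mathcal J$ is the Harrison boost that Kehagias and Riotto [9] used for axisymmetric tides.

For $\ell=1$ there is one amplitude, and Eq. (6.2) imposes $M\mathcal G=Q\mathcal J$. By Eq. (6.3), the black hole's frame then has acceleration $Q\mathbf E/M$ and angular velocity $-Q\mathbf B/M$. These are the Lorentz force law and the Larmor precession of a body with gyromagnetic ratio 2.

As an example, a purely gravitational quadrupole tide has

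$$
\Psi=\frac1{\mu^2}\sum_{\mathsf m}\mathcal G_{2\mathsf m}\bigl[M(Mz-Q^2)P_{2\mathsf m}-(2M^2+Q^2)T_{2\mathsf m}\bigr].\tag{6.5}
$$

When $a=Q=0$ this is $\frac13r(r^2-2M^2)\sum\mathcal G_{2\mathsf m}Y_{2\mathsf m}$. It gives $\mathrm{Re}\,p_{vv}=-(r-2M)^2\mathcal E_{ab}\Omega^a\Omega^b$, as in Ref. [1]. For $Q=0$ and a uniform magnetic field along the axis, Eq. (5.12) gives $\mathrm{Re}\,\delta A_v=aB[Mr(1+\cos^2\!\theta)/\Sigma-1]$, which is Wald's result [19].

## VII. Horizon locking

Equations (1.4) and (5.12) satisfy $p(k,\cdot)=0$ and $\delta A(k)=0$, and $p$ is tracefree. The real parts share these properties, because $k$ is real.

At $r=r_+$ we have $dr=g(k,\cdot)/(2\Sigma)$, and the perturbation does not alter this relation. The surface $r=r_+$ thus remains null, and its generators remain tangent to

$$
k\propto\partial_v+\omega_{\rm H}\partial_\phi,\qquad \omega_{\rm H}:=\frac{a}{r_+^2+a^2}.\tag{7.1}
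$$

The angles $\theta$ and $\varphi:=\phi-\omega_{\rm H}v$ are constant on each generator. Since $k$ is null everywhere, $k^\beta\nabla_\beta k_\alpha=k^\beta(\partial_\beta k_\alpha-\partial_\alpha k_\beta)$, and the surface gravity $\kappa$ is unchanged. The horizon-locking conditions $p_{vv}=p_{vA}=0$ of Ref. [1], stated there in corotating coordinates, are met without any further transformation.

## VIII. Horizon geometry

All quantities in this section are evaluated at $r=r_+$. There $T=-s\,\eth P/\lambda$ for each mode, and therefore

$$
\bar\eth T=sP,\qquad \bar\eth^2T=s\,\bar\eth P,\qquad
\bar\eth(s\bar\eth P)=(\bar z-z)\bar\eth P+s\bar\eth^2P .\tag{8.1}
$$

The condition $\Delta=0$ also gives $Mz-Q^2+s^2=\bar z(z-M)$.

In $\bar\eth^2\Psi$, the term $2Ms\,\bar\eth P_\alpha$ produced by $MzP_\alpha$ cancels the one produced by $-2MT_\alpha$. In $\delta A(\bar m)$, the terms in $T_\alpha$, $T_\beta$, and the undifferentiated $P_\alpha$, $P_\beta$ cancel. The coefficient of $Q\,\bar\eth P_\alpha$ is

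$$
2z-M-\frac{2Mz-Q^2+s^2+z(\bar z-z)}{\bar z}-\frac{z(Mz-Q^2+s^2)}{\bar z^2}=0 .
$$

We are left with

$$
p(\bar m,\bar m)=-4z\,\mathcal S,\qquad \delta A(\bar m)=-\frac z{\bar z}\,\mathcal V,\tag{8.2}
$$

where

$$
\begin{pmatrix}\mathcal S\\ \mathcal V\end{pmatrix}
:=\begin{pmatrix}Mz-Q^2&Qs\\ Qs&M\bar z-Q^2\end{pmatrix}
\begin{pmatrix}\bar\eth^2P_\alpha\\ \bar\eth P_\beta\end{pmatrix}.\tag{8.3}
$$

The entries of this matrix are those of Hintz's integrating factor [10] at $\Delta=0$, up to simple factors. Its columns are orthogonal, and each has squared norm $|Mz-Q^2|^2-Q^2s^2=\mu^2\Sigma$. The matrix is therefore $\mu\sqrt\Sigma$ times a unitary matrix.

On the horizon $\nu$ pulls back to zero, and $2\Sigma\varpi$ pulls back to

$$
e^\flat:=\Sigma\,d\theta+i(r_+^2+a^2)\sin\theta\,d\varphi .\tag{8.4}
$$

The intrinsic metric and the tangential perturbation of the vector potential are

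$$
\gamma=\frac{e^\flat\bar e^\flat}{\Sigma}-\mathrm{Re}\Bigl[\frac{\mathcal S}{z\bar z^2}\,e^\flat e^\flat\Bigr],\qquad
\delta A_\parallel=-\mathrm{Re}\Bigl[\frac{\mathcal V}{2\bar z^2}\,e^\flat\Bigr].\tag{8.5}
$$

They depend on $v$ only through $\phi=\varphi+\omega_{\rm H}v$. The area element $dS=(r_+^2+a^2)\sin\theta\,d\theta\wedge d\varphi$ is unperturbed.

On a section of constant $v$, the vector dual to $e^\flat$ is

$$
e=\partial_\theta+\frac{i\Sigma}{(r_+^2+a^2)\sin\theta}\,\partial_\varphi .
$$

Its divergence is $\cot\theta$. The commutator $[e,\bar e]=(\cot\theta-\partial_\theta\ln\Sigma)(e-\bar e)$ implies that $D_ee=\cot\theta\,e$, where $D$ now denotes the connection of the unperturbed section. For any function $H$, therefore,

$$
D_AD_B(He^Ae^B)=(e+\cot\theta)(e+2\cot\theta)H,\qquad
d(He^\flat)=i\,(e+\cot\theta)H\,dS .\tag{8.6}
$$

In two dimensions, a tracefree perturbation changes the Ricci scalar by its double divergence. We obtain

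$$
\mathcal R=\frac{2(r_+^2+a^2)(r_+^2-3a^2\cos^2\!\theta)}{\Sigma^3}
-\mathrm{Re}\Bigl[(e+\cot\theta)(e+2\cot\theta)\frac{\mathcal S}{z\bar z^2}\Bigr].\tag{8.7}
$$

The normal electric and magnetic fields are defined by writing the pullback of $F^-$ as $\frac i2(E_n-iB_n)\,dS$. The complex solution has $\delta F^+=0$, so the real solution has $\delta F^-=\frac12d\,\delta A$. Equation (8.6) gives

$$
E_n-iB_n=\frac Q{\bar z^2}-(e+\cot\theta)\frac{\mathcal V}{2\bar z^2}.\tag{8.8}
$$

Equations (8.5), (8.7), and (8.8) are exact in $a$ and $Q$. The radial dependence enters them only through Eq. (2.3), which vanishes only when $\sigma=\mathsf ma=0$. A rotating extremal horizon is thus unaffected by axisymmetric tides, in agreement with the uniqueness theorem of Ref. [20], but it is deformed by all others.

We now specialize to the quadrupole tide of Eq. (6.5) and expand to first order in $a/\mu$. At this order $\sigma=\mu$, $\;Mr_+-Q^2=\mu r_+$, $\;Q^2=(M-\mu)r_+$, and $e=\eth$ on scalars. For a single mode,

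$$
\frac{\mathcal S}{z\bar z^2}=\frac{\mathcal G\,R(r_+)}{\mu^2r_+^2}\Bigl[M(\mu-ia\cos\theta)\,\bar\eth^2Y-ia(M-\mu)\sin\theta\,\bar\eth Y\Bigr],\tag{8.9}
$$

with $R(r_+)=\frac23\mu^2[1+3i\mathsf ma/(2\mu)]$.

Write $\cos\theta\,Y=Y_++Y_-$, where $Y_+$ has $\ell=3$ and $Y_-$ has $\ell=1$. Then $\sin\theta\,\partial_\theta Y=2Y_+-3Y_-$, and the Leibniz rule gives

$$
\eth^2\bar\eth^2Y=24Y,\qquad
\eth^2(\cos\theta\,\bar\eth^2Y)=8\mathsf mY+40Y_+,\qquad
\eth^2(\sin\theta\,\bar\eth Y)=4\mathsf mY-40Y_+ .
$$

Equation (8.7) becomes

$$
r_+^2\mathcal R=2-16M\mu\,\mathrm{Re}\sum_{\mathsf m}\mathcal G_{2\mathsf m}\Bigl\{\Bigl[1+i\mathsf ma\Bigl(\frac1\mu+\frac1{6M}\Bigr)\Bigr]Y-\frac{5ia}{3M}\,Y_+\Bigr\}.\tag{8.10}
$$

The light-cone azimuth of Ref. [1] is the one that removes $g_{r\phi}$ from the background metric. To first order in $a$ it equals $\phi+a/r$, for any charge. In terms of it the azimuthal shift is $a[1/\mu+1/(6M)-1/r_+]$, which is Eq. (1.8). Inserting Eq. (6.4) then gives Eq. (1.7).

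## IX. Tidal torque

For $\kappa>0$ the horizon area $\mathcal A$ grows according to the Hawking–Hartle relation [21],

$$
\kappa\frac{d\mathcal A}{dv}=\oint\Bigl(\tfrac14|\partial_v\gamma|^2+2\,|\partial_v\delta A_\parallel|^2\Bigr)dS .\tag{9.1}
$$

The derivatives are taken along the generators. The first term is the square of the shear, and the second is the electromagnetic flux. Equation (8.5) and the unitarity property of Eq. (8.3) reduce the integrand to

$$
\frac{|\partial_v\mathcal S|^2+|\partial_v\mathcal V|^2}{2\Sigma}
=\tfrac12\mu^2\omega_{\rm H}^2\Bigl(|\partial_\phi\bar\eth^2P_\alpha|^2+|\partial_\phi\bar\eth P_\beta|^2\Bigr).\tag{9.2}
$$

All factors of $z$ have dropped out. The functions $\bar\eth^2Y_{\ell\mathsf m}$ are mutually orthogonal with squared norms $\lambda(\lambda-2)$, and the $\bar\eth Y_{\ell\mathsf m}$ are mutually orthogonal with squared norms $\lambda$.

A stationary perturbation delivers no energy and no charge, so the first law gives $\omega_{\rm H}\,dJ/dv=-(\kappa/8\pi)\,d\mathcal A/dv$. With Eq. (1.6) we arrive at

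$$
\frac{dJ}{dv}=-\frac{a}{4\pi\mu^2}\sum_{\ell\mathsf m}\frac{\ell+1}{\ell}\,\mathsf m^2\,|R_{\ell\mathsf m}(r_+)|^2
\Bigl[\frac{\ell+2}{\ell-1}\,|M\mathcal G_{\ell\mathsf m}-Q\mathcal J_{\ell\mathsf m}|^2+|M\mathcal J_{\ell\mathsf m}-Q\mathcal G_{\ell\mathsf m}|^2\Bigr],\tag{9.3}
$$

where the first term is omitted when $\ell=1$. The product $\prod_n(n^2\sigma^2+\mathsf m^2a^2)$ contained in $|R_{\ell\mathsf m}(r_+)|^2$ is the one that appears in the dissipative response of Ref. [11].

For $Q=0$, Eq. (9.3) can be compared with known results. A tide with $\mathcal E_{11}=-\mathcal E_{22}=\mathcal E$ gives $dJ/dv=-\frac{32}{45}M^5\chi(1+3\chi^2)\mathcal E^2$. A tide with $\mathcal E_{13}=\mathcal E$ gives $-\frac2{45}M^5\chi(4-3\chi^2)\mathcal E^2$. Both agree with Ref. [22]. A uniform magnetic field with component $B_\perp$ across the axis gives, for any charge,

$$
\frac{dJ}{dv}=-\frac23MJ\Bigl(1-\frac{Q^2}{M^2}\Bigr)^2B_\perp^2,\tag{9.4}
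$$

which reduces at $Q=0$ to the torque of King and Lasota [23].
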